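# A short proof that the small Chow groups of an intersection of quadrics have rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^n$ be a complete intersection of $r$ quadrics. We give a one-page proof that $CH_i(X)_{\mathbb Q}\simeq\mathbb Q$ whenever $2(i+r)\le n$. This is a theorem of Otwinowska, reproved by Bernardara and Tabuada for two quadrics and for three odd-dimensional quadrics. Our proof uses linear algebra, the self-intersection formula and the projective bundle theorem. It needs neither a recursion on $r$ nor any prior knowledge of the Chow groups of quadrics. It also applies to singular $X$ and over any field, and it bounds the torsion explicitly.

## 1. Introduction

Let $X\subset\mathbb P^n$ be a complete intersection of $r\ge1$ quadrics, and let $h$ be the hyperplane class. For smooth $X$, a conjecture stated by Paranjape [Pa] predicts that $CH_i(X)_{\mathbb Q}\simeq\mathbb Q$ for
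$$0\le i<\kappa:=\Big\lfloor \frac{n-2(r-1)}2\Big\rfloor .$$
The condition $i<\kappa$ is equivalent to $2(i+r)\le n$.

**Theorem 1.** *Let $k$ be an algebraically closed field, and let $X\subset\mathbb P^n_k$ be a complete intersection of $r$ quadrics, not necessarily smooth. If $i\ge 0$ and $2(i+r)\le n$, then $CH_i(X)_{\mathbb Q}$ is one-dimensional, spanned by $h^{n-r-i}[X]$.*

The main theorem of Bernardara and Tabuada [BT, Theorem 1.2] is the case where $k\subset\mathbb C$, $X$ is smooth, and either $r=2$, or $r=3$ and $n$ is even.

### Earlier proofs

* Otwinowska [Ot, Corollary 1] first proved the conjecture for intersections of quadrics, for all $r$. She shows that the conjecture in multidegree $(d_1,\dots,d_r)$ implies it in multidegree $(d_1,\dots,d_r,d_r)$. She then applies this recursively, starting from the known case of a quadric hypersurface. (Our account of [Ot] follows [BT, §1] and [HI, §1].)
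* The proof in [BT] uses homological projective duality, noncommutative motives and their Jacobians, and results of Reid, Beauville and Bouali. It treats three cases separately.
* A third proof can be assembled from the Cayley trick for Chow groups [Ji, Theorem 3.1] and Vial's results on fibrations [Vi, §3]. The former embeds $CH_i(X)$ in a Chow group of the total space $Q$ of the family of quadrics containing $X$. The latter compute that group by localization and induction on the base. They take as input the Chow groups of all the fibres, including singular fibres and fibres over non-closed points.

### What is new

The contribution of this note is the proof. We apply the classical method of linear subspaces *to $Q$ instead of $X$*.

On $X$ itself there are too few linear spaces. For example, Theorem 1 covers $7$-cycles on three quadrics in $\mathbb P^{20}$. A general such $X$ contains no $7$-plane, since that would impose $108$ conditions on a Grassmannian of dimension $104$. On $Q$, however, a linear space only has to lie in *one* quadric, and linear algebra supplies such spaces in exactly the conjectured range.

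One application of the projective bundle theorem then replaces both the recursion on $r$ (or the induction on the base) and the computation for a single quadric. We use no localization sequence, no normal form for quadrics and no information about the discriminant. There are no cases according to $r$ or the parity of $n$. Keeping track of denominators also gives an integral statement over any field (Theorem 3).

The individual ideas have precedents. Step 1 below is the easy part of the Cayley trick, as in [Ji, §3.1], and we include its proof. Covering families of linear spaces are used in [ELV] and in Otwinowska's work on hypersurfaces [Ot]. The pairs $L\subset L'$ of Lemma 2 are the "strong planes" of [HI], which go back to Roitman [Ro] and [ELV].

## 2. Standard facts

Besides the projection formula and the Chow groups of a product of projective spaces, we use the following three facts. We write the action of Chern classes as multiplication.

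**Fact 1** ([Fu, §§2.6, 6.2, 6.3]). A regular embedding $u:Y\hookrightarrow Z$ of codimension $c$, with normal bundle $N$, has a Gysin map $u^*:CH_l(Z)\to CH_{l-c}(Y)$. It commutes with Chern classes, sends $[Z]$ to $[Y]$ when $Z$ is pure-dimensional, and satisfies
$$u^*u_*\alpha=c_c(N)\,\alpha .$$
If $Y$ is a Cartier divisor and $W\subset Z$ is a subvariety not contained in $Y$, then $u^*[W]=[W\cap Y]$.

**Fact 2** ([Fu, Theorem 3.3]). Let $\pi:P\to F$ be the projectivization of a vector bundle of rank $j+1$ on any scheme $F$ of finite type over a field. Then $CH_j(P)$ is generated by the classes $c_1(\mathcal O_P(1))^a\,\pi^*\gamma$ with $0\le a\le j$ and $\gamma\in CH_a(F)$.

**Fact 3.** If $e$ is proper and surjective, then $e_*$ is surjective on rational Chow groups. Indeed, given a subvariety $W$ of the target, choose a closed point in the fibre over the generic point of $W$. Its closure pushes forward to a positive multiple of $[W]$.

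## 3. Proof of Theorem 1

Put $j=i+r-1$, so that the hypothesis reads $n\ge 2j+2$.

**Lemma 2.** *Let $q$ be any quadratic form on $k^{n+1}$.*

(a) *Every point of $\{q=0\}\subset\mathbb P^n$ lies on a $j$-plane contained in $\{q=0\}$.*

(b) *Every $j$-plane $L\subset\{q=0\}$ lies in a $(j+1)$-plane $L'$ such that $q|_{L'}=c\lambda^2$. Here $\lambda$ is a linear equation of $L$ in $L'$, and $c\in k$ may be zero.*

*Proof.* Let $U\subset k^{n+1}$ be a subspace on which $q$ vanishes, and let $U^\perp\supset U$ be its orthogonal for the bilinear form $q(x+y)-q(x)-q(y)$. Then $q$ descends to $U^\perp/U$, which has dimension at least $n+1-2\dim U$.

If $\dim U\le j$, this dimension is at least $3$. So $q$ has a nontrivial zero on $U^\perp/U$, and $U$ can be enlarged. This proves (a).

If $\dim U=j+1$, there is a vector $y\in U^\perp\setminus U$, and $q(w+\lambda y)=q(y)\lambda^2$ for all $w\in U$. This proves (b). ∎

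Let $f_1,\dots,f_r$ be the equations of $X$. For $t\in B:=\mathbb P^{r-1}$, put $q_t=t_1f_1+\dots+t_rf_r$, and let
$$Q=\{(x,t)\in\mathbb P^n\times B: q_t(x)=0\}.$$
We have a projection and two inclusions
$$X\xleftarrow{\ p\ }X\times B\xrightarrow{\ u\ }Q\xrightarrow{\ v\ }\mathbb P^n\times B .$$
Let $H$ be the hyperplane class of $B$. We use the same letters $h,H$ for all pullbacks. Then $Q$ is a Cartier divisor of class $\xi=2h+H$. For $\alpha\in CH_*(X)$ we have
$$p_*\big(h^aH^b(\alpha\times[B])\big)=\begin{cases}h^a\alpha&\text{if }b=r-1,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$

The embedding $u$ is regular of codimension $r-1$. Indeed, on the chart $t_1=1$ the complete intersection $X\times B$ has equations $q_t,f_2,\dots,f_r$, and the other charts are similar.

**Step 1. The map $p_*u^*:CH_j(Q)\to CH_i(X)$ is surjective.**

The normal bundles of $u$, $vu$ and $v$ form an exact sequence on $X\times B$,
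$$0\to N\to\mathcal O(2h)^{\oplus r}\to\mathcal O(2h+H)\to0 .$$
So $c(N)=(1+2h)^r/(1+2h+H)$. Hence $c_{r-1}(N)$ is a homogeneous polynomial of degree $r-1$ in $h$ and $H$, in which $H^{r-1}$ has coefficient $(-1)^{r-1}$. By Fact 1 and (1), every $\alpha\in CH_i(X)$ satisfies
$$p_*u^*\big(u_*(\alpha\times[B])\big)=p_*\big(c_{r-1}(N)(\alpha\times[B])\big)=(-1)^{r-1}\alpha .$$

**Step 2. The map $v^*:CH_{j+1}(\mathbb P^n\times B)_{\mathbb Q}\to CH_j(Q)_{\mathbb Q}$ is surjective.**

Let $F$ be the projective scheme of pairs $(L,t)$, where $t\in B$ and $L\subset\mathbb P^n$ is a $j$-plane on which $q_t$ vanishes. Let
$$\pi:P=\{(x,L,t):(L,t)\in F,\ x\in L\}\longrightarrow F$$
be the tautological $\mathbb P^j$-bundle. The map $e:P\to Q$, $(x,L,t)\mapsto(x,t)$, is proper, and it is surjective by Lemma 2(a).

By Fact 2, $CH_j(P)$ is generated by the classes $h^a\pi^*\gamma$ with $\gamma\in CH_a(F)$. Since $2h=\xi-H$ and $H$ comes from $F$,
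$$2^ah^a\pi^*\gamma\equiv\pi^*\big((-H)^a\gamma\big)\pmod{\xi\, CH_{j+1}(P)}.\tag{2}$$
The class $(-H)^a\gamma$ is a zero-cycle, so the right side is a combination of fibres of $\pi$. Apply $e_*$ and use Fact 3. It follows that $CH_j(Q)_{\mathbb Q}$ is spanned by the following two kinds of classes, both of which lie in the image of $v^*$.

* *Classes $\xi\beta$ with $\beta\in CH_{j+1}(Q)$.* By Fact 1, $\xi\beta=v^*v_*\beta$.
* *Classes $[L\times t]$ with $(L,t)\in F$.* Choose $L'$ as in Lemma 2(b) for the form $q_t$. Then
$$v^*[L'\times t]=2[L\times t].\tag{3}$$
Indeed, if $c\ne0$, then $Q$ cuts out the divisor $\lambda^2=0$ on $L'\times t$. If $c=0$, then $L'\times t\subset Q$, and the left side is $\xi[L'\times t]=2h[L'\times t]$.

**Conclusion.** By Steps 1 and 2, the composite
$$p_*u^*v^*:CH_{j+1}(\mathbb P^n\times B)_{\mathbb Q}\longrightarrow CH_i(X)_{\mathbb Q}$$
is surjective. Its source is spanned by the classes $h^aH^b[\mathbb P^n\times B]$ with $a+b=n-1-i$. By Fact 1 and (1), each of these maps to $0$ or to $h^{n-r-i}[X]$. The latter class has degree $2^r$, so it is nonzero. This proves Theorem 1. ∎

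## 4. Complements

Nothing in this section is needed for Theorem 1. We first record what the same argument gives with integer coefficients.

**Theorem 3.** *Let $k$ be any field, and let $X\subset\mathbb P^n_k$ be a complete intersection of $r$ quadrics. If $i\ge0$ and $2(i+r)\le n$, then*
$$2^{\,i+2r-1}\,CH_i(X)\subset\mathbb Z\cdot h^{n-r-i}[X].$$
*In particular, $CH_i(X)\otimes\mathbb Z[\tfrac12]\simeq\mathbb Z[\tfrac12]$, and the torsion of $CH_i(X)$ is killed by $2^{i+2r-1}$.*

*Proof.* Step 1 and the computation of the image of $p_*u^*v^*$ hold with integer coefficients over any field. Let $I\subset CH_j(Q)$ be the image of $v^*$. Since $j+r=i+2r-1$, it suffices to prove
$$2^j\,CH_j(Q)\subset e_*CH_j(P)\qquad\text{and}\qquad 2^r\,e_*CH_j(P)\subset I .$$

For the first inclusion, let $W\subset Q$ be a $j$-dimensional subvariety. Apply the proof of Lemma 2(a) to its generic point, over the field $k(W)$. There are $j$ enlargements of $U$, and each needs a field extension of degree at most $2$. So the generic point of $W$ lifts to a point of $P$ whose degree over $k(W)$ divides $2^j$. Taking the closure of this point shows that $2^j[W]\in e_*CH_j(P)$.

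For the second inclusion, note that the proof of Lemma 2(b) works over any field. Apply (3) over the residue field of a closed point of $F$, and push forward. This gives $2\,e_*\pi^*CH_0(F)\subset I$. We also have $\xi\,CH_{j+1}(Q)\subset I$. Now take a generator $\delta=h^a\pi^*\gamma$ of $CH_j(P)$.

* If $a<r$, then (2) gives $2^{a+1}e_*\delta\in I$, so $2^re_*\delta\in I$.
* If $a\ge r$, note that $(2h)^r=(\xi-H)^r$ is a multiple of $\xi$, because $H^r=0$. So again $2^re_*\delta\in I$.

The last assertions of the theorem follow because $h^{n-r-i}[X]$ has infinite order. ∎

**Remark.** The second result of Bernardara and Tabuada [BT, Theorem 1.4] says that, in their cases, the algebraic intermediate Jacobians of $X$ vanish outside the middle degree. As they note, this follows from the Lefschetz hyperplane theorem.

It also follows from Theorem 1 and the generalized Mumford theorem [Vo, §10.3]. That theorem says that if the rational cycle class map of a smooth complex projective variety is injective on $CH_i$ for all $i<\kappa$, then $H^{a,b}=0$ whenever $a\ne b$ and $\min(a,b)<\kappa$. Hence $X_{\mathbb C}$ has no rational cohomology in odd degrees at most $2\kappa-1$. In the cases of [BT] we have $\dim X\in\{2\kappa,2\kappa+1\}$. By Poincaré duality, odd cohomology can therefore occur only in degree $\dim X$, so all the other intermediate Jacobians vanish.
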